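# NON-DIVISIBLE MOTIVIC COHOMOLOGY IN CHARACTERISTIC $p$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Our aim is to determine in which degrees the motivic cohomology of a smooth projective variety $X$ over a separably closed field of characteristic $p$ has to be divisible up to torsion. For a prime $l\neq p$, an abelian group $A$ is $l$-divisible modulo torsion if and only if $A\otimes\mathbb{Q}_l/\mathbb{Z}_l=0$. For the Chow groups $H^{2n}(X,\mathbb{Z}(n))$ the degree is an obstruction, but for $i\neq 2n$ every element of $H^i(X,\mathbb{Z}(n))$ has a torsion $l$-adic cycle class. Colliot-Thélène and Raskind [7] proved divisibility results in weight $2$. In arbitrary weight, Colliot-Thélène and Schreieder [8] proved that all steps of the coniveau filtration, except possibly the whole group, are $l$-divisible modulo torsion. They ask the following [8, question 1.7].

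**Question.** *Let $X$ be a smooth projective variety over a finite or separably closed field. Does $H^i(X,\mathbb{Z}(n))\otimes\mathbb{Q}_l/\mathbb{Z}_l$ vanish for $i\neq 2n$?*

They observe that the answer is positive whenever the étale cycle map with $\mathbb{Q}_l/\mathbb{Z}_l$-coefficients is injective. This is the case for $i\leq n+1$ and for $n\geq\dim X$, and the group is zero for $i>2n$. We show that the answer is negative in all remaining degrees. We say that a group has corank at least $r$ if it contains $(\mathbb{Q}_l/\mathbb{Z}_l)^r$.

**Theorem 1.1.** *Let $k$ be a separably closed field of characteristic $p$ which is not algebraic over $\mathbb{F}_p$, let $d,n\geq 0$, and let $i\neq 2n$.*

*a) Assume that $n+2\leq i<2n$ and $n<d$. Then for every $r$ there is a connected smooth projective variety $X$ of dimension $d$ over $k$ such that $H^i(X,\mathbb{Z}(n))\otimes\mathbb{Q}_l/\mathbb{Z}_l$ has corank at least $r$ for all $l\neq p$.*

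*b) In all other cases, this group vanishes for every smooth projective $X$ of dimension $d$ over $k$ and every $l\neq p$.*

Only a) is new. Its first case is the higher Chow group $CH^3(X,1)$ of a fourfold. We deduce it from a statement about multiplication with the Bott element $\tau$. By the Beilinson-Lichtenbaum conjecture, proved by Rost and Voevodsky, $\tau^{i-n-1}$ kills $H^i(X,\mathbb{Z}(n))\otimes\mathbb{Q}_l/\mathbb{Z}_l$ for $n<i<2n$. This exponent cannot be lowered:

**Theorem 1.2.** *Let $k$ be as above and $n+2\leq i<2n$. For every $r$ there is a connected smooth projective variety $X$ of dimension $i-1$ over $k$ such that, for all $l\neq p$, the image of*

$$H^i(X,\mathbb{Z}(n))\otimes\mathbb{Q}_l/\mathbb{Z}_l\xrightarrow{\ \tau^{i-n-2}\ }H^i(X,\mathbb{Q}_l/\mathbb{Z}_l(i-2))$$

*has corank at least $r$.*

For $K$-theory and étale motivic cohomology this gives

**Corollary 1.3.** *a) For $1\leq m\leq d-3$ and every $r$, there is a smooth projective $X$ of dimension $d$ over $k$ such that $K_m(X)\otimes\mathbb{Q}_l/\mathbb{Z}_l$ has corank at least $r$ for all $l\neq p$.*

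*b) For $X$ as in theorem 1.1 a), the cokernel of $H^i(X,\mathbb{Z}(n))\to H^i_{\text{ét}}(X,\mathbb{Z}(n))$ has $(\mathbb{Q}_l/\mathbb{Z}_l)^r$ as a quotient.*

The question remains open over finite fields and over $\bar{\mathbb{F}}_p$, where Parshin's conjecture predicts a positive answer. We do not treat characteristic $0$ or the prime $l=p$.

The examples are obtained as follows. Let $q$ be a power of $p$, let $C$ be the Fermat curve $y^{q+1}+z^{q+1}=1$, and let $x=y^{q+1}$. We consider the hypersurface $x_1\cdots x_N=t$ in $C^N$, with $t$ transcendental. Since $C$ is supersingular, $C\times C$ carries many line bundles. Products of their Chern classes with units give motivic cohomology classes on an open part of the hypersurface, and these extend to a smooth projective alteration.

If such a class is infinitely divisible, its Abel-Jacobi invariant has coefficients in the part of the cohomology which dies at the generic point. On the other hand, this invariant has non-zero components with coefficients in certain irreducible hypergeometric sheaves. We show that these sheaves survive at the generic point, by exhibiting a class with non-zero residue in the cohomology of a twist.

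The divisibility criterion is a version for higher Chow groups of the argument of Bloch and Esnault [4]. Their work underlies the results of Schoen [17], Rosenschon and Srinivas [16] and Totaro [20] on Chow groups modulo $l$, and those of Alexandrou and Zhou [1] on torsion higher Chow cycles modulo $l$. It proves survival at the generic point by $l$-adic Hodge theory, which is not available in characteristic $p$. The use of residues on a degeneration for this purpose goes back to Gabber [6, appendix]. Ulmer [21] and Berger [2] constructed cycles over function fields from families dominated by products of curves, and the mechanism by which our symbols extend is that of tempered families, see Doran and Kerr [11].

## 2. Restriction to the generic point

We fix an algebraic closure $\mathbb{F}$ of $\mathbb{F}_p$ and a prime $l\neq p$, and write $\Lambda=\mathbb{Q}_l/\mathbb{Z}_l$. We denote motivic cohomology, i.e. Bloch's higher Chow groups [3], by $H^i(X,A(n))$. It commutes with filtered limits of schemes with affine transition maps, and for a field $F$ we have

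$$H^i(F,A(n))=0\quad\text{for } i>n.\tag{1}$$

Choose a generator of $\mathbb{Z}_l(1)$ over $\mathbb{F}$. This allows us to omit Tate twists in étale cohomology, and it defines maps $\tau:H^i(X,\Lambda(n))\to H^i(X,\Lambda(n+1))$. They commute with pull-backs, proper push-forwards, and the cycle maps to $H^i_{\text{ét}}(X,\Lambda)$. The cycle maps are induced by maps of complexes of Zariski sheaves [13], so they also exist with supports. For $n\leq i-2$ let $\sigma$ be the composition

$$\sigma:H^i(X,\mathbb{Z}(n))\otimes\mathbb{Q}_l\to H^i(X,\Lambda(n))\xrightarrow{\tau^{i-n-2}}H^i(X,\Lambda(i-2)).$$

If $\phi$ is a $\mathbb{Z}_l$-linear map defined on a $\mathbb{Q}_l$-vector space $V$, we write $\ker^0\phi$ for the largest subspace contained in $\ker\phi$. Assume that $V$ has finite dimension and that $\ker\phi$ contains a lattice. A submodule of a finite dimensional space which contains no line is finitely generated, hence

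$$\operatorname{im}\phi\cong(V/\ker^0\phi)/T\quad\text{for a lattice } T\subseteq V/\ker^0\phi.\tag{2}$$

Let $Y$ be a connected smooth affine variety of dimension $N$ over $\mathbb{F}$, and let $f:Y\to\mathbb{G}_m$ be a dominant map whose generic fiber $U$ is smooth over $K=\mathbb{F}(t)$. Let $\bar K$ be an algebraic closure of $K$, let $\bar U=U\times_K\bar K$, and let $\eta$ and $\bar\eta$ be the schemes of generic points of $U$ and $\bar U$. The field $K$ has cohomological dimension $1$, while $\bar U$ and $\bar\eta$ have $l$-cohomological dimension at most $N-1$. Hence the Hochschild-Serre spectral sequence gives compatible isomorphisms

$$H^N_{\text{ét}}(U,\Lambda)\cong H^1(K,H^{N-1}_{\text{ét}}(\bar U,\Lambda)),\qquad H^N_{\text{ét}}(\eta,\Lambda)\cong H^1(K,H^{N-1}_{\text{ét}}(\bar\eta,\Lambda)).\tag{3}$$

Let $M$ be the image of $H^{N-1}_{\text{ét}}(\bar U,\Lambda)$ in $H^{N-1}_{\text{ét}}(\bar\eta,\Lambda)$, and consider

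$$\rho:H^N_{\text{ét}}(Y,\mathbb{Q}_l)\to H^N_{\text{ét}}(U,\Lambda)\to H^1(K,M).$$

We define

$$P=\ker^0\rho,\qquad V=H^{N-1}_{\text{ét}}(\bar U,\mathbb{Q}_l),\qquad W=\ker^0(V\to M).$$

Choose a dense open $B\subseteq\mathbb{G}_m$ on which all $R^jf_*\mathbb{Z}/l$ are locally constant. Then $V$, $W$ and $M$ are $\pi_1(B)$-modules, and we view them as sheaves on $B$. Since $B$ is an affine curve and $R^Nf_*\mathbb{Q}_l$ vanishes on $B$, the Leray spectral sequence gives a map

$$b:H^N_{\text{ét}}(Y,\mathbb{Q}_l)\to H^N_{\text{ét}}(f^{-1}B,\mathbb{Q}_l)\cong H^1(B,V).$$

**Lemma 2.1.** *The space $P$ is the kernel of the map $H^N_{\text{ét}}(Y,\mathbb{Q}_l)\to H^1(B,V/W)$ induced by $b$.*

*Proof.* Since $H^N_{\text{ét}}(\bar U,\mathbb{Z}_l)=0$, the map $V\to M$ is surjective. By (2) we get $M=(V/W)/T$ for a $\pi_1(B)$-stable lattice $T$. The map $\rho$ factors as

$$H^N_{\text{ét}}(Y,\mathbb{Q}_l)\to H^1(B,V/W)\to H^1(B,M)\to H^1(K,M).$$

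The last map is an inflation map, hence injective. The kernel of the middle map is the image of the finitely generated $\mathbb{Z}_l$-module $H^1(B,T)$, so it contains no line. □

**Proposition 2.2.** *a) The space $P$ maps to zero in $H^N_{\text{ét}}(\eta,\Lambda)$.*

*b) Let $n\leq N-2$ and $\omega\in H^N(Y,\mathbb{Z}(n))\otimes\mathbb{Q}_l$. If $\sigma(\lambda\omega)$ vanishes in $H^N(\bar U,\Lambda(N-2))$ for all $\lambda\in\mathbb{Q}_l$, then the $l$-adic cycle class of $\omega$ lies in $P$.*

*Proof.* a) By (3), the map to $H^N_{\text{ét}}(\eta,\Lambda)$ factors through $\rho$.

b) Let $\xi\in H^N(U,\Lambda(N-2))$ be the restriction of $\sigma(\lambda\omega)$. We have to show that its cycle class maps to zero in $H^1(K,M)$. By (1), the groups $H^j(-,\Lambda(N-2))$ vanish on $\eta$ and on $\bar\eta$ for $j=N-1,N$. If $Z$ runs through the nowhere dense closed subsets of $U$, we therefore have isomorphisms

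$$\operatorname*{colim}_Z H^N_Z(U,\Lambda(N-2))\cong H^N(U,\Lambda(N-2)),\qquad \operatorname*{colim}_Z H^N_{\bar Z}(\bar U,\Lambda(N-2))\cong H^N(\bar U,\Lambda(N-2)).$$

So for suitable $Z$, the element $\xi$ lifts to an element of $H^N_Z(U,\Lambda(N-2))$ which vanishes in $H^N_{\bar Z}(\bar U,\Lambda(N-2))$. The cycle class of this lift lies in the left term of the exact sequence

$$0\to H^1(K,H^{N-1}_{\bar Z,\text{ét}}(\bar U,\Lambda))\to H^N_{Z,\text{ét}}(U,\Lambda)\to H^N_{\bar Z,\text{ét}}(\bar U,\Lambda).$$

The claim follows because $H^{N-1}_{\bar Z,\text{ét}}(\bar U,\Lambda)\to M$ is the zero map. □

## 3. Hypergeometric sheaves

Let $q$ be a power of $p$ and $e=q+1$. Let $C$ be the smooth projective curve over $\mathbb{F}$ with affine equation $y^e+z^e=1$. The function $x=y^e$ makes $C$ a Galois cover of $\mathbb{P}^1$, branched over $0,1,\infty$, with group $\mu_e\times\mu_e$ acting on $y$ and $z$. Let $C_0$ and $C_\infty$ be the sets of zeros and poles of $x$, let $o\in C_0$ be the point $(y,z)=(0,1)$, and let $C^\circ=C-C_0-C_\infty$.

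For $N\geq 2$ we apply the previous section to

$$Y=(C^\circ)^N,\qquad f=x_1\cdots x_N.$$

The map $f$ is smooth wherever some $x_a\neq1$, so its generic fiber is smooth. The group $G=(\mu_e\times\mu_e)^N$ acts on $Y$ over $\mathbb{G}_m$. It preserves $P$ and $W$, and $b$ is $G$-equivariant.

Given $\bar{\mathbb{Q}}_l$-valued characters $\alpha,\beta_1,\dots,\beta_N$ of $\mu_e$ and a $\mathbb{Q}_l[G]$-module $H$, let $H_{\alpha,\beta}\subseteq H\otimes\bar{\mathbb{Q}}_l$ be the subspace on which the $a$th factor $\mu_e\times\mu_e$ acts by $(\alpha,\beta_a)$ for every $a$. Note that the same $\alpha$ occurs in every factor.

**Proposition 3.1.** *If $\beta_a\neq1$ for all $a$, then $V_{\alpha,\beta}$ is an irreducible representation of $\pi_1(B)$, and $b$ is injective on $H^N_{\text{ét}}(Y,\mathbb{Q}_l)_{\alpha,\beta}$.*

*Proof.* We use the following facts from Katz [15, 8.2 and theorem 8.4.2]. To two lists of $N$ tame characters, one at $0$ and one at $\infty$, is attached a hypergeometric complex on $\mathbb{G}_m$. It is the multiplicative convolution with compact support of the $N$ complexes attached to the individual pairs of characters. If no character occurs in both lists, then it has the form $\mathcal{H}[1]$, where $\mathcal{H}$ is the middle extension of an irreducible lisse sheaf of rank $N$.

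Let $\mathcal{L}_a$ be the $(\alpha,\beta_a)$-eigensheaf of $x_*\bar{\mathbb{Q}}_l$ on $\mathbb{G}_m$. Away from $1$ it is the product of Kummer sheaves $\mathcal{L}_\alpha(x)\otimes\mathcal{L}_{\beta_a}(1-x)$, and its stalk at $1$ is zero because $\beta_a\neq1$. So $\mathcal{L}_a[1]$ is the hypergeometric complex with character $\alpha$ at $0$ and $\alpha\beta_a$ at $\infty$. Its Verdier dual is the one with the inverse characters.

Let $\pi:\mathbb{G}_m^N\to\mathbb{G}_m$ be the multiplication. The $(\alpha,\beta)$-part of $Rf_*\bar{\mathbb{Q}}_l[N]$ is $R\pi_*(\boxtimes_a\mathcal{L}_a[1])$. This is the Verdier dual of the hypergeometric complex with lists $(\alpha^{-1},\dots,\alpha^{-1})$ and $(\alpha^{-1}\beta_a^{-1})_a$. The lists are disjoint, so $V_{\alpha,\beta}$ is irreducible and the complex is $j_*V_{\alpha,\beta}[1]$, for $j:B\to\mathbb{G}_m$ the inclusion. Thus $b$ is identified with the restriction $H^1(\mathbb{G}_m,j_*V_{\alpha,\beta})\to H^1(B,V_{\alpha,\beta})$, which is injective by the Leray spectral sequence for $j$. □

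**Theorem 3.2.** *If $\beta_a\neq1$ for all $a$, then $W_{\alpha,\beta}=0$ and $P_{\alpha,\beta}=0$.*

*Proof.* We first show that $W_{1,\beta}=0$. Taking successive residues along the flag

$$C^N\supset o\times C^{N-1}\supset\dots\supset(o,\dots,o)$$

gives compatible maps $H^N_{\text{ét}}(\eta,\mathbb{Z}/l^r)\to\mathbb{Z}/l^r$. They induce a linear form

$$\operatorname{Res}:H^N_{\text{ét}}(Y,\mathbb{Q}_l)\to\mathbb{Q}_l,$$

whose reduction modulo $\mathbb{Z}_l$ factors through $H^N_{\text{ét}}(\eta,\Lambda)$. By proposition 2.2 a), the vector space $\operatorname{Res}(P)$ is contained in $\mathbb{Z}_l$, so it is zero.

For a unit $w$ on $C^\circ$ let $\kappa(w)\in H^1_{\text{ét}}(C^\circ,\mathbb{Q}_l)$ be its Kummer class. Then

$$\operatorname{Res}(\kappa(w_1)\times\dots\times\kappa(w_N))=\pm\prod_a\operatorname{ord}_o(w_a).$$

The functions $1-\zeta z$ with $\zeta\in\mu_e$ are units on $C^\circ$. Their order at $o$ is $e$ for $\zeta=1$, and $0$ otherwise. The projection of $\kappa(1-z)$ to the $(1,\beta_a)$-eigenspace is a linear combination of the $\kappa(1-\zeta z)$ in which $\kappa(1-z)$ has coefficient $1/e$. The product of these $N$ projections is an element of $H^N_{\text{ét}}(Y,\mathbb{Q}_l)_{1,\beta}$ with residue $\pm1$, so it does not lie in $P_{1,\beta}$. By lemma 2.1 we get $W_{1,\beta}\neq V_{1,\beta}$, and irreducibility gives $W_{1,\beta}=0$.

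Now let $\alpha$ be arbitrary. Choose $s\in\bar K$ with $s^e=t$. The function $y_1\cdots y_N/s$ on $\bar U$ is locally constant with values in $\mu_e$. Composing it with $\alpha^{\pm1}$, we get an invertible element of $H^0_{\text{ét}}(\bar U,\bar{\mathbb{Q}}_l)$ on which each factor of $G$ acts by $(\alpha,1)$. Multiplication by this element is an isomorphism $V_{1,\beta}\to V_{\alpha,\beta}$. By its definition, $W$ is a direct sum over the components of $\bar U$, so $W\otimes\bar{\mathbb{Q}}_l$ is stable under $H^0_{\text{ét}}(\bar U,\bar{\mathbb{Q}}_l)$. Hence $W_{\alpha,\beta}\cong W_{1,\beta}=0$.

Finally, lemma 2.1 and the injectivity in proposition 3.1 give $P_{\alpha,\beta}=0$. □

## 4. Construction of motivic classes

Let $n+2\leq N<2n$, and put $c=N-n\geq2$ and $m=2n-N\geq1$. Then $N=2c+m$ and $n=c+m$. Let $S$ be the reduced curve $C_0\times C\cup C\times C_0$ in $C\times C$. By a *standard class* we mean the restriction to $Y$ of an exterior product

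$$\omega=c_1(L_1)\times\dots\times c_1(L_c)\times u_1\times\dots\times u_m\in H^N(Y,\mathbb{Z}(n)),$$

where the $L_j$ are line bundles on $C\times C$ which are trivial on $S$, and the $u_j$ are units on $C-C_\infty$.

**Lemma 4.1.** *There are standard classes $\omega_1,\dots,\omega_h$, independent of $l$, whose cycle classes span a subspace of dimension at least $q(q-1)^{2c}$ in $H^N_{\text{ét}}(Y,\mathbb{Q}_l)/P$.*

*Proof.* Write $H=H^1_{\text{ét}}(C,\mathbb{Q}_l)$, a subspace of $H^1_{\text{ét}}(C^\circ,\mathbb{Q}_l)$. The Hermitian curve $C$ has genus $q(q-1)/2$ and $q^3+1$ points over $\mathbb{F}_{q^2}$. It attains the Weil bound, so its Frobenius acts on $H$ as the scalar $-q$.

The line bundles on $C\times C$ which are trivial on $o\times C$ and on $C\times o$ form a finitely generated group, isomorphic to the endomorphism group of the Jacobian. By Tate's theorem [19], their Chern classes span $H\otimes H$. Such a bundle has degree $0$ on every component of $S$. The Jacobian of $S$ is an algebraic group over $\mathbb{F}$, so its points are torsion. Hence a power of the bundle is trivial on $S$.

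Similarly, every divisor of degree $0$ supported on $C_\infty$ has a principal multiple. Hence the Kummer classes of units on $C-C_\infty$ span a space $R$ isomorphic to the space of such divisors with $\mathbb{Q}_l$-coefficients. Taking generators, we get finitely many standard classes whose cycle classes span the $G$-stable subspace

$$E=H^{\otimes2c}\otimes R^{\otimes m}\subseteq H^N_{\text{ét}}(Y,\mathbb{Q}_l)$$

for every $l\neq p$.

The characters of $\mu_e\times\mu_e$ in the first cohomology of the Fermat curve are the pairs $(\alpha,\beta)$ with $\alpha,\beta,\alpha\beta\neq1$. The group permutes $C_\infty$ transitively, with the diagonal as stabilizer, so the characters in $R$ are the $(\alpha,\alpha^{-1})$ with $\alpha\neq1$. Thus $E_{\alpha,\beta}\neq0$ whenever

$$\alpha\neq1,\qquad\beta_a\notin\{1,\alpha^{-1}\}\ \text{ for } a\leq2c,\qquad\beta_a=\alpha^{-1}\ \text{ for } a>2c.$$

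There are $q(q-1)^{2c}$ such characters, and $P_{\alpha,\beta}=0$ for each of them by theorem 3.2. □

Let $U_1$ be a connected component of $\bar U$. It is a closed subvariety of $Y_{\bar K}$. By de Jong [9] there is a connected smooth projective variety $X$ of dimension $N-1$ over $\bar K$ with a generically finite map $g:X\to C^N_{\bar K}$ onto the closure of $U_1$. Let $X^\circ=g^{-1}(Y_{\bar K})$, so that $g:X^\circ\to U_1$ is proper and surjective.

**Proposition 4.2.** *For every standard class $\omega$, a non-zero multiple of $g^*\omega\in H^N(X^\circ,\mathbb{Z}(n))$ extends to $X$.*

*Proof.* Let $g_a:X\to C$ be the $a$th component of $g$, and $D_a=g_a^{-1}(C_0)$. Outside the $D_a$, all functions $1/x_a$ are regular, and their product is the non-zero constant $1/t$. So they are units there, and

$$X-X^\circ=D_1\cup\dots\cup D_N.\tag{4}$$

It suffices to extend $g^*\omega$ with rational coefficients. We work in the categories of Beilinson motives of Cisinski and Déglise [5, §14–16], and use the following properties:

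- pull-backs are monoidal and have right adjoints;
- for an open immersion $j$ with closed complement $i$ there is a distinguished triangle $j_!j^*\to\mathrm{id}\to i_*i^*$;
- line bundles have first Chern classes, compatible with pull-back;
- on a smooth scheme over a field, $\operatorname{Hom}(\mathbf 1,\mathbf 1(n)[i])=H^i(-,\mathbb{Q}(n))$.

Let $L$ be a line bundle on $C\times C$ which is trivial on $S$, and let $\mathcal{K}$ be the extension by zero of $\mathbf 1$ from the complement of $S$. Since $c_1(L)$ restricts to zero on $S$, it lifts to a map $\mathbf 1\to\mathcal{K}(1)[2]$.

Let $u$ be a unit on $C-C_\infty$, and consider the open immersions $C^\circ\xrightarrow{j}C-C_\infty\xrightarrow{j'}C$. Since $\mathbb{F}^\times$ is torsion, we have $H^1(C_0,\mathbb{Q}(1))=0$. So $u$ lifts to a map $\mathbf 1\to j_!\mathbf 1(1)[1]$ over $C-C_\infty$. By adjunction we get a map $\mathbf 1\to\mathcal{K}'(1)[1]$ over $C$, where $\mathcal{K}'=j'_*j_!\mathbf 1$. The object $\mathcal{K}'$ restricts to $0$ on $C_0$ and to $\mathbf 1$ on $C^\circ$.

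We pull back these maps to $X$, one for each factor of $\omega$, and take their tensor product. The result is a map $\mathbf 1\to\mathcal{M}(n)[N]$, where

$$\mathcal{M}=\bigotimes_{a=1}^{c}(g_{2a-1},g_{2a})^*\mathcal{K}\ \otimes\bigotimes_{a=2c+1}^{N}g_a^*\mathcal{K}'.$$

Over $X^\circ$ we have $\mathcal{M}=\mathbf 1$, and the map is $g^*\omega$. Over each $D_a$ one of the tensor factors vanishes. By (4) and repeated use of the localization triangle, $\mathcal{M}$ vanishes on $X-X^\circ$. Hence $\mathcal{M}$ is the extension by zero of $\mathbf 1$ from $X^\circ$, and there is a map $\mathcal{M}\to\mathbf 1$ which is the identity over $X^\circ$. The composition $\mathbf 1\to\mathcal{M}(n)[N]\to\mathbf 1(n)[N]$ is the required extension. □

**Theorem 4.3.** *There are classes $\xi_1,\dots,\xi_h\in H^N(X,\mathbb{Z}(n))$ such that, for every $l\neq p$, the image of*

$$\phi:\mathbb{Q}_l^h\to H^N(X,\Lambda(N-2)),\qquad(\lambda_\nu)\mapsto\sigma\Big(\sum_\nu\xi_\nu\otimes\lambda_\nu\Big)$$

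*has corank at least $q(q-1)^{2c}$.*

*Proof.* Take $\omega_\nu$ as in lemma 4.1. By proposition 4.2 there are an integer $\delta\neq0$ and classes $\xi_\nu$ which restrict to $\delta g^*\omega_\nu$ on $X^\circ$.

Let $(\lambda_\nu)\in\ker^0\phi$ and $\omega=\sum\omega_\nu\otimes\lambda_\nu$. We restrict to $X^\circ$ and push forward to $U_1$. Since $g_*g^*$ is multiplication by $\deg g$, we find that $\sigma(\lambda\omega)$ vanishes on $U_1$ for all $\lambda\in\mathbb{Q}_l$. This class is defined on the connected scheme $U$, and $\operatorname{Aut}(\bar K/K)$ permutes the components of $\bar U$ transitively. So it vanishes on $\bar U$, and by proposition 2.2 b) the cycle class of $\omega$ lies in $P$.

It follows from lemma 4.1 that $\mathbb{Q}_l^h/\ker^0\phi$ has dimension at least $q(q-1)^{2c}$. Since $\ker\phi$ contains $\mathbb{Z}_l^h$, we conclude by (2). □

## 5. Separably closed fields, Applications

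*Proof of theorem 1.2.* Take $N=i$ and choose $q$ with $q(q-1)^{2c}\geq r$. The variety $X$ and the classes $\xi_\nu$ of theorem 4.3 are defined over a finite extension $L$ of $K$. As $\mathbb{F}$ is perfect, $L$ is a finite separable extension of some rational function field $\mathbb{F}(t')$. Hence $L$ embeds into $k$. Let $X_k$ be the resulting variety over $k$, and extend the embedding to $\bar K\to\bar k$.

The field $\bar k$ is a filtered colimit of smooth $\bar K$-algebras, and each of them has a $\bar K$-point. Therefore

$$H^N(X,\Lambda(N-2))\to H^N(X_{\bar k},\Lambda(N-2))$$

is injective. So the image of $\phi$ has corank at least $r$ over $\bar k$. It is a quotient of the corresponding divisible group over $k$, which thus has corank at least $r$ as well. □

*Proof of theorem 1.1.* a) Let $m=2n-i$ and $s=i-n-2$, so that $i=m+4+2s$ and $n=m+2+s$. By theorem 1.2 there is a variety $X'$ of dimension $m+3$ such that $H^{m+4}(X',\mathbb{Z}(m+2))\otimes\Lambda$ has corank at least $r$ for all $l\neq p$. Let $X=X'\times\mathbb{P}^{d-m-3}$. The condition $n<d$ means that $s\leq d-m-3$. By the projective bundle formula, $H^{m+4}(X',\mathbb{Z}(m+2))$ is then a direct summand of $H^i(X,\mathbb{Z}(n))$.

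b) We recall the argument, compare [8]. Purely inseparable extensions do not change motivic cohomology after inverting $p$, so we can assume that $k$ is algebraically closed. For $i>2n$ we have $H^i(X,\mathbb{Z}(n))=0$. Otherwise consider

$$H^i(X,\mathbb{Z}(n))\otimes\Lambda\hookrightarrow H^i(X,\Lambda(n))\to H^i_{\text{ét}}(X,\Lambda(n)).\tag{5}$$

The second map is injective for $i\leq n+1$ by [22] and [13], and for $n\geq d$ by Suslin's theorem [18], see [12, lemma 6.3].

A motivic class is defined over a finitely generated field, so its image in $H^i_{\text{ét}}(X,\mathbb{Q}_l(n))$ is fixed by the Frobenius of a smooth specialization to a finite field. For $i\neq2n$ this image is zero by Deligne [10]. Hence the composition (5) is zero for all $i\neq2n$. □

*Proof of corollary 1.3.* a) Apply theorem 1.1 a) with $n=m+2$ and $i=m+4$. Since $m>0$, the Chern class $c_n:K_m(X)\to H^{2n-m}(X,\mathbb{Z}(n))$ is a homomorphism, and it is rationally surjective [14, 3]. So it is surjective after tensoring with $\Lambda$.

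b) Let $A\subseteq A'$ be the quotients of $H^i(X,\mathbb{Z}(n))$ and $H^i_{\text{ét}}(X,\mathbb{Z}(n))$ by their torsion subgroups. They agree rationally, so $A\otimes\Lambda\to A'\otimes\Lambda$ is surjective. The group $A'\otimes\Lambda$ injects into $H^i_{\text{ét}}(X,\Lambda(n))$, so it vanishes because (5) is the zero map. Hence $A'\otimes\mathbb{Z}_{(l)}=A\otimes\mathbb{Q}$, and the $l$-primary part of $A'/A$ is the divisible group $A\otimes\Lambda$ of corank at least $r$. □
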